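# Exponential functionals without regularity assumptions: exact tails, Yaglom limits and unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact asymptotics of the tail and density of the exponential functional of a subordinator are known under a "positive increase" condition, which has been thought likely to be necessary. We show that it is not: we obtain the asymptotics for every non-deterministic subordinator. It follows that every non-deterministic non-increasing positive self-similar Markov process has a Yaglom limit. We also prove that the exponential functional of every subordinator is unimodal. This extends to a class of Lévy processes that covers all stable first passage times, but not to all Lévy processes. The extension uses Patie's idea that size-biasing an exponential functional amounts to shifting its Laplace exponent.

## 1. Introduction

### 1.1 The problem and the known results

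Let $\xi$ be a possibly killed subordinator with Laplace exponent
$$\phi(u)=q+bu+\int_0^\infty(1-e^{-uy})\,\mu(dy),$$
and let $I=I_\phi=\int_0^\infty e^{-\xi_t}dt$. We assume $q+\mu(0,\infty)>0$, which excludes only deterministic $\xi$. Then $I$ has a density $f$ and a tail $\bar F(x)=\mathbb P(I>x)$. Its support has right endpoint $x_*=1/b\in(0,\infty]$; see [PRS] and [HR, Lemma 2.1].

The function $s/\phi(s)$ increases strictly to $x_*$. Let $\psi$ be its inverse, put $\ell(s)=\log(s/\phi(s))$, and define
$$H(x)=C_\phi\,\frac{x\sqrt{\psi'(x)}}{\psi(x)}\exp\Big(-\int_{1/\phi(1)}^x\frac{\psi(r)}{r}\,dr\Big),$$
$$C_\phi=\sqrt{\frac{\phi(1)}{2\pi}}\,\exp\Big(\frac12\int_1^\infty\{u\}(1-\{u\})\,\ell''(u)\,du\Big),$$
where $\{u\}$ is the fractional part. The problem is to decide when
$$(-1)^n\bar F^{(n)}(x)\sim\big(\psi(x)/x\big)^nH(x),\qquad x\uparrow x_*. \tag{1}$$

The best known results assume *positive increase*:
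$$b=0\quad\text{and}\quad\limsup_{s\to\infty}\frac{s\phi'(s)}{\phi(s)}<1. \tag{PI}$$
Under (PI), Minchev and Savov [MS1] proved (1) for all $n$. Haas [H], by a different method, proved it for $n=0,1$, with an unspecified constant and an error of order $1/\psi(x)$.

Minchev and Savov suggest that (PI) "might even be necessary" [MS1, Remark 3.2]. Their 2025 survey calls it "likely necessary" [MS2, §3.2.5].

The same condition limits the theory of Yaglom limits. Let $X$ be the non-increasing self-similar Markov process
$$X_t=e^{-\xi_{\tau(t)}},\qquad \tau(t)=\inf\Big\{r:\int_0^re^{-\xi_u}du>t\Big\},$$
which is absorbed at $0$ at time $I$. By Lamperti's theorem, every non-increasing positive self-similar Markov process started from $1$ is a power of such a process.

Haas and Rivero [HR] studied when $X_t$, conditioned on survival and rescaled, has a limit law on $(0,\infty)$. They proved that it does in three cases:

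- under (PI);
- when $b>0$ and $\mu$ is finite;
- when $b>0$, $\mu$ is infinite, and $y\,\mu(y,\infty)\big/\int_0^y\mu(v,\infty)\,dv$ stays away from $0$ and $1$ as $y\downarrow0$.

### 1.2 New results

Put
$$A(s)=s^2\ell'(s)=s\Big(1-\frac{s\phi'(s)}{\phi(s)}\Big),\qquad \gamma=\frac{q+\mu(0,\infty)}{b}\in(0,\infty].$$
We shall see that $A(s)\uparrow\gamma$ as $s\uparrow\infty$. Note that $\gamma=\infty$ unless $b>0$ and $\mu$ is finite.

**Theorem 1.**

(a) *For each $n\ge0$ there are constants $A_n,K_n$, depending only on $n$, with the following property. If $A(\psi(x))\ge A_n$, then $\bar F$ is $C^n$ on $(0,\infty)$ and*
$$\left|\frac{(-1)^n\bar F^{(n)}(x)}{(\psi(x)/x)^nH(x)}-1\right|\le\frac{K_n}{A(\psi(x))}.$$
*In particular, (1) holds for all $n$ whenever $b=0$ or $\mu$ is infinite.*

(b) *If $\gamma<\infty$, then as $x\uparrow x_*$,*
$$\bar F(x)\sim\kappa_\gamma H(x),\qquad f(x)\sim\kappa_\gamma\frac{\psi(x)}{x}H(x),\qquad \kappa_\gamma=\frac{\sqrt{2\pi\gamma}\,\gamma^\gamma e^{-\gamma}}{\Gamma(1+\gamma)}<1.$$

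So (PI) is not necessary, and (1) holds exactly when $\gamma=\infty$. Under (PI) we have $A(s)\asymp s$, so (a) gives the error $O(1/\psi(x))$ for every derivative. Since $1-\kappa_\gamma\sim1/(12\gamma)$ as $\gamma\to\infty$, the order $1/A$ cannot be improved uniformly in $\phi$.

For example, $\phi(u)=u/\log(1+u)$ violates (PI). Here $\psi(x)=e^x-1$, and
$$f(x)\sim C_\phi\exp\Big(\frac x2-\int_{\log2}^x\frac{e^r-1}{r}\,dr\Big).$$

Let $J$ be the Bertoin–Yor variable [BY1]. It has moments $\mathbb E J^n=\phi(1)\cdots\phi(n)$, and the independent product $IJ$ is standard exponential.

**Theorem 2.** *As $t\uparrow x_*$, the law of $\psi(t)X_t/t$ given $I>t$ always converges to a probability law on $(0,\infty)$. If $\gamma=\infty$, the limit is the law of $J$. The variable $I$ is in the Gumbel maximum domain of attraction if and only if $\gamma=\infty$.*

The case $\gamma<\infty$ is due to [HR]. What is new is the whole case $\gamma=\infty$, with no further hypothesis.

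**Theorem 3.**

(a) *For every subordinator, $I_\phi$ is unimodal.*

(b) *Let $\xi$ be a possibly killed real Lévy process with $I=\int_0^\infty e^{-\xi_t}dt<\infty$ a.s. Suppose that on $(-\infty,0)$ its Lévy measure has a non-decreasing density, possibly zero. Then $I$ is unimodal. In particular, $\inf\{t:S_t>1\}$ is unimodal for every strictly stable Lévy process $S$ for which it is finite.*

(c) *There is a Lévy process whose exponential functional is finite and not unimodal.*

Unimodality was known for unkilled spectrally negative processes, by self-decomposability (see [P]). It was also known for certain other subclasses [PPS, PS1], and for stable first passage times in special parameter ranges [PS1, Si]. To my knowledge the general statements above are new.

### 1.3 Method and credit

Patie [P] observed that the maps
$$\phi\mapsto u\,\phi(u+1),\qquad \Psi\mapsto\frac{u}{u+1}\Psi(u+1)$$
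produce new Laplace exponents. The first needs a monotone Lévy density, and the second acts on spectrally negative exponents. Comparing moments then identifies other random variables as exponential functionals, so they inherit the properties of that class. Versions with an arbitrary shift were developed in [CKP, PS1].

We apply this idea to all the biased laws $x^s\,\mathbb P(I\in dx)$ at once. Each is again an exponential functional, so unimodality of the whole class passes to all biased laws, which is what Theorem 3(b) needs. Lemma 6, which replaces (PI), rests on iterating the moment recursion (3); its proof is written in terms of the same biased laws.

The saddle-point scheme is classical and is also the scheme of [MS1]. Lemma 7 is a version of the Stirling formulas of [PS2, MS1]. Section 6 adapts arguments of Wolfe [W] and Yamazato [Y] for self-decomposable laws.

## 2. Size-biasing

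Put $w(y)=q+\mu(y,\infty)$. Integration by parts gives
$$\rho(z):=\frac{\phi(z)}z=b+\int_0^\infty e^{-zy}w(y)\,dy,\qquad\Re z>0. \tag{2}$$
Conversely, any $b\ge0$ and any non-increasing $w\ge0$ that is integrable near $0$ define a Laplace exponent $z\rho(z)$.

Let $m(z)=\mathbb E I^z$. We use two known identities [CPY, PRS], both recalled in [HR, §2.1]:
$$m(z-1)=\rho(z)\,m(z),\qquad \Re z>0, \tag{3}$$
$$(1-bx)f(x)=\int_x^\infty w\big(\log(y/x)\big)f(y)\,dy,\qquad0<x<x_*. \tag{4}$$
Identity (3) extends from real to complex $z$ by analytic continuation. Since $m(n)\le n!/\phi(1)^n$, the integer moments determine the law of $I$.

**Lemma 4.** *For $s\ge0$, the function $\phi_s(u)=\frac{u}{u+s}\phi(u+s)=u\rho(u+s)$ is the Laplace exponent of a subordinator, and*
$$\mathbb P(I_{\phi_s}\in dx)=x^s\,\mathbb P(I_\phi\in dx)/m(s).$$

*Proof.* The function $\rho(\cdot+s)$ has the form (2) with $e^{-sy}w(y)$ in place of $w(y)$, and this is non-increasing. By (3), both laws have $n$-th moment $\prod_{k=1}^n\rho(s+k)^{-1}$. ∎

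Since $\Re\phi(z)\ge\phi(\Re z)>0$, the function $\ell(z)=\log z-\log\phi(z)$ is holomorphic for $\Re z>0$.

**Lemma 5.** *The function $B(s)=-s^2\rho'(s)$ is positive and non-decreasing. Also $A(s)\le s$ and $A(s)\uparrow\gamma$. For $j\ge1$ there are absolute constants $D_j$ such that*
$$|\ell^{(j)}(z)|\le D_j\,A(s)\,s^{-j-1}\qquad\text{for }|z-s|\le s/4. \tag{5}$$

*Proof.* We have
$$B(s)=\phi(s)-s\phi'(s)=q+\int_0^\infty\big(1-e^{-sy}-sye^{-sy}\big)\mu(dy),$$
which is positive and increases to $q+\mu(0,\infty)$. As $\rho\downarrow b$, we get $A=B/\rho\uparrow\gamma$. The bound $A(s)\le s$ holds because $\phi'\ge0$.

By (2), $\rho$ is log-convex, so $\ell'$ is non-increasing. Let $|z-s|\le s/2$ and $a=\Re z$. Then $|\rho'(z)|\le|\rho'(a)|$ and $|\phi(z)|\ge\phi(a)$, so
$$|\ell'(z)|=\frac{|z||\rho'(z)|}{|\phi(z)|}\le\frac{|z|}{a}\,\ell'(a)\le3\ell'(s/2)\le\frac{12A(s)}{s^2}.$$
Cauchy's estimates give (5). ∎

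Finally, $\log m$ is convex, and $\log m(s)-\log m(s-1)=\ell(s)$ by (3). Hence
$$\ell(s)\le(\log m)'(s)\le\ell(s+1),\qquad s\ge1. \tag{6}$$

## 3. Two estimates for the Mellin transform

**Lemma 6.** *There is an absolute constant $c>0$ such that, for every $\phi$, every $s\ge1$ and every $\theta\in\mathbb R$,*
$$|m(s+i\theta)|\le m(s)\,\big(1+\theta^2/s^2\big)^{-cA(s)}.$$

*Proof.* We may take $\theta>0$.

*Step 1: monotone densities.* Suppose the law of $Y\ge0$ consists of a possible atom at $0$ and a non-increasing density on $(0,\infty)$. By Khintchine's representation we may write $Y=UZ$, with $U$ uniform on $(0,1)$ and $Z\ge0$ independent of $U$.

There is an absolute $c_0>0$ with $\big|\frac{\sin(v/2)}{v/2}\big|\le1-c_0\min(1,v^2)$ for all real $v$. Condition on $Z$, and use $\min(1,\theta Z)\ge1-e^{-\theta Y}$. This gives
$$|\mathbb Ee^{-i\theta Y}|\le1-c_0\,\mathbb E\min(1,\theta^2Z^2)\le\exp\big(-c_0\,\mathbb E[(1-e^{-\theta Y})^2]\big).$$

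*Step 2: a bound for every exponential functional.* Iterating (3) gives
$$m(i\theta)=m(N+i\theta)\prod_{k=1}^N\rho(k+i\theta),\qquad |m(N+i\theta)|\le m(N)=\prod_{k=1}^N\rho(k)^{-1}.$$
Therefore
$$|m(i\theta)|\le\prod_{k\ge1}\frac{|\rho(k+i\theta)|}{\rho(k)}.$$
The $k$-th factor equals $|\mathbb Ee^{-i\theta Y}|$, where $Y$ has law $(b\delta_0+e^{-ky}w(y)dy)/\rho(k)$. So Step 1 applies to it. Using $\rho(k)\le\rho(1)$ and $\sum_{k\ge1}e^{-ky}\ge e^{-y}/y$, we obtain
$$-\log|m(i\theta)|\ge\frac{c_0}{\rho(1)}\int_0^\infty\frac{(1-e^{-\theta y})^2}{y}\,e^{-y}w(y)\,dy.$$
Now $(1-e^{-\theta y})^2/y=y\int_0^\theta\!\int_0^\theta e^{-(v+v')y}\,dv\,dv'$. By (2), the last bound becomes
$$-\log|m(i\theta)|\ge\frac{c_0}{\rho(1)}\int_0^\theta\!\!\int_0^\theta|\rho'(1+v+v')|\,dv\,dv'. \tag{7}$$

*Step 3: size-biasing.* Apply (7) to $\phi_s$ and use Lemma 4. Put $u=s+1$ and $t=\theta/u$. By Lemma 5, $|\rho'(r)|\ge B(u)/r^2$ for $r\ge u$. Hence
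$$-\log\frac{|m(s+i\theta)|}{m(s)}\ge c_0A(u)\int_0^\theta\!\!\int_0^\theta\frac{dv\,dv'}{(u+v+v')^2}=c_0A(u)\log\frac{(1+t)^2}{1+2t}.$$
The last logarithm vanishes at $t=0$ and has derivative
$$\frac{2t}{(1+t)(1+2t)}\ge\frac{t}{1+4t^2}.$$
So it is at least $\frac18\log(1+4t^2)$. Since $2t\ge\theta/s$ and $A(u)\ge A(s)$, the lemma holds with $c=c_0/8$. ∎

**Lemma 7.** *Let $L(z)=\int_1^z\ell(u)\,du+\frac12\ell(z)$ and $c_\phi=\sqrt{2\pi}\,C_\phi/\phi(1)$. For $z=s+i\theta$ with $s\ge1$ and $|\theta|\le s/4$,*
$$m(z)=c_\phi\exp\big(L(z)+O(1/s)\big),$$
*with an absolute implied constant.*

*Proof.* Put $R=me^{-L}$. By (3), $R(z+1)=R(z)e^{\delta(z)}$, where
$$\delta(z)=\frac{\ell(z)+\ell(z+1)}2-\int_z^{z+1}\ell(u)\,du=\frac12\int_0^1t(1-t)\,\ell''(z+t)\,dt.$$
Lemma 5 gives $\delta(z+k)=O((s+k)^{-2})$ for $k\ge0$. So, as $N\to\infty$ through the integers, $R(z+N)$ converges to $R(z)e^{O(1/s)}$. For $z=1$ the limit is $c_\phi$, because $R(1)=\phi(1)^{-1/2}$.

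It remains to show that $R(N+z)/R(N)\to1$ for each fixed $z$. By Lemma 5, $L(N+z)-L(N)-z\ell(N)\to0$. Put $V_N=\log I_{\phi_N}-\ell(N)$. By Lemma 4,
$$\mathbb Ee^{zV_N}=e^{-z\ell(N)}\,m(N+z)/m(N).$$
For every real $z$ this tends to $1$, by (6) and the bound $\ell'(s)\le1/s$. Thus $V_N\to0$ in probability, and each exponential moment of $V_N$ is bounded for large $N$. By uniform integrability, $\mathbb Ee^{zV_N}\to1$ for complex $z$ as well. ∎

## 4. Proof of Theorem 1

Write $s=\psi(x)$ and $A=A(s)$. Then $\log x=\ell(s)$ and $A=\psi(x)^2/(x\psi'(x))$. Integration by parts and the substitution $r=e^{\ell(u)}$ give
$$\int_1^s\ell(u)\,du-s\ell(s)=\log\phi(1)-\int_{1/\phi(1)}^x\frac{\psi(r)}r\,dr.$$
So Lemma 7 yields, for $s\ge1$,
$$\frac{m(s)x^{-s}}{\sqrt{2\pi A}}=H(x)\,e^{O(1/s)}. \tag{8}$$

### Part (a)

Fix $n\ge0$ and $T\ge0$, and suppose $A\ge A_n:=\max(64,(n+8)/c)$. We prove that, for $|t|\le T$,
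$$(-1)^n\bar F^{(n)}(xe^{t/s})=\Big(\frac sx\Big)^n\,\frac{m(s)x^{-s}}{\sqrt{2\pi A}}\;e^{-t}\,\big(1+O(1/A)\big). \tag{9}$$
Here and below, implied constants depend only on $n$ and $T$. Since $s\ge A$, part (a) follows from (8) and the case $t=0$ of (9).

The Mellin transform of $\bar F$ is $m(z)/z$. By Lemma 6 we may invert it and differentiate $n$ times under the integral. For all $y>0$,
$$(-1)^n\bar F^{(n)}(y)=\frac1{2\pi}\int_{\mathbb R}p_n(z)\,m(z)\,y^{-z-n}\,d\theta,\qquad z=s+i\theta,\quad p_n(z)=\frac{\Gamma(z+n)}{\Gamma(z+1)}.$$
Take $y=xe^{t/s}$ and substitute $\theta=sv/\sqrt A$. Then (9) is equivalent to
$$\int_{\mathbb R}G(v)\,dv=\sqrt{2\pi}+O(1/A),\qquad G(v)=\frac{p_n(z)}{s^{n-1}}\;e^{-t(n+i\theta)/s}\;\frac{m(z)}{m(s)}\,x^{-i\theta}.$$

*The range $|v|>A^{1/6}$.* We have $p_n(z)=O(|z|^{n-1})$. Lemma 6 and Bernoulli's inequality give
$$|G(v)|=O\big((1+v^2/A)^{-cA/2}\big)=O\big((1+cv^2/8)^{-4}\big).$$
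So this range contributes $O(A^{-7/6})$.

*The range $|v|\le A^{1/6}$.* Here $|\theta|\le s/4$, so Lemma 7 applies. By Taylor's formula and (5),
$$L(z)-L(s)-i\theta\ell(s)=-\frac{v^2}2+\frac i2\ell'(s)\theta-\frac i6\ell''(s)\theta^3+O\Big(\frac{v^2}s+\frac{v^4}A\Big).$$
In this expansion $\ell'(s)\theta=v\sqrt A/s$ and $\ell''(s)\theta^3=O(|v|^3/\sqrt A)$. Also
$$\frac{p_n(z)}{s^{n-1}}\,e^{-t(n+i\theta)/s}=\exp\Big(\frac{i(n-1-t)v}{\sqrt A}+O\Big(\frac{1+v^2}A\Big)\Big).$$
Using $s\ge A$, we find real numbers $a_1,a_3=O(1)$, independent of $v$, such that
$$G(v)=\exp\Big(-\frac{v^2}2+i\,\frac{a_1v+a_3v^3}{\sqrt A}+O\Big(\frac{1+v^4}A\Big)\Big).$$
The last two terms in the exponent are bounded on this range. Therefore
$$G(v)=e^{-v^2/2}\Big(1+i\,\frac{a_1v+a_3v^3}{\sqrt A}+O\Big(\frac{1+v^6}A\Big)\Big).$$
The odd term integrates to zero, so this range contributes $\sqrt{2\pi}+O(1/A)$. This proves (9).

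### Part (b)

Now $b>0$, and $Z=-\log(bI)\ge0$ has Laplace transform $\Lambda(s)=b^sm(s)$. By Lemma 5,
$$\varepsilon:=-\log(bx)=\ell(\infty)-\ell(s)=\int_s^\infty\frac{A(u)}{u^2}\,du\sim\frac\gamma s.$$
Together with (6), this shows that $s\Lambda'(s)/\Lambda(s)\to-\gamma$. So $\Lambda$ is regularly varying with index $-\gamma$.

Note that $\Lambda(s)=m(s)x^{-s}e^{-s\varepsilon}$. Karamata's Tauberian theorem gives
$$\bar F(x)=\mathbb P(Z<\varepsilon)\sim\frac{\Lambda(1/\varepsilon)}{\Gamma(1+\gamma)}\sim\frac{\gamma^\gamma\Lambda(s)}{\Gamma(1+\gamma)}\sim\frac{\gamma^\gamma e^{-\gamma}}{\Gamma(1+\gamma)}\,m(s)x^{-s}.$$
By (8) and $A\to\gamma$, this is asymptotic to $\kappa_\gamma H(x)$.

In (4), only values $0<\log(y/x)\le\varepsilon$ contribute, and $w(0+)=\gamma b$. Hence $(1-bx)f(x)\sim\gamma b\,\bar F(x)$. Since $1-bx\sim\gamma/s$, we get $f(x)\sim(s/x)\bar F(x)$. The inequality $\kappa_\gamma<1$ is Stirling's lower bound for $\Gamma(1+\gamma)$. ∎

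## 5. Proof of Theorem 2

Suppose $\gamma=\infty$. Formula (9) with $n=0$ is uniform for bounded $t$. So, for every real $u$,
$$\frac{\bar F\big(x+ux/\psi(x)\big)}{\bar F(x)}\longrightarrow e^{-u},\qquad x\uparrow x_*.$$
This is the standard criterion for the Gumbel domain of attraction. It also shows that $\psi(t)(I-t)/t$, given $I>t$, converges in law to a standard exponential variable.

On $\{I>t\}$, the Markov property and scaling give $I-t=X_tI'$, where $I'$ is a copy of $I$ independent of $X_t$ [HR, Lemma 2.2]. Hence, for real $\theta$,
$$\mathbb E\big[(\psi(t)X_t/t)^{i\theta}\,\big|\,I>t\big]\;m(i\theta)\longrightarrow\Gamma(1+i\theta)=\mathbb E[J^{i\theta}]\,m(i\theta).$$
The gamma function has no zeros, so $m(i\theta)\neq0$ and we may cancel it. Lévy's continuity theorem, applied to the logarithms, gives convergence to $J$.

Suppose $\gamma<\infty$. By [HR, Theorem 1.5], $I$ is in the Weibull domain, and so not in the Gumbel domain. The same theorem says that $X_t/(x_*-t)$, given $I>t$, has a limit law on $(0,\infty)$. We saw in Section 4 that $x_*-t\sim\gamma t/\psi(t)$, which completes the proof. ∎

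## 6. Proof of Theorem 3

We use three standard facts [Sa, Chapter 10]:

- weak limits of unimodal laws are unimodal;
- convolution with a Gaussian preserves unimodality (Ibragimov);
- self-decomposable laws are unimodal (Yamazato).

### Part (a)

Call $\phi$ *simple* if $q=0$, $\mu$ has finite support, and $0<b<\mu(0,\infty)$.

Every non-zero Laplace exponent is a pointwise limit of simple ones. To see this, discretise $\mu$, replace killing by a distant atom, add a small drift, and add an atom of mass $b+1$ close to $0$. By (3) the integer moments of the functionals converge, and hence so do their laws. So we may assume that $\phi$ is simple and, by scaling, that $b=1$.

Let $\delta$ be the smallest point of the support of $\mu$, and let $\kappa=\mu(0,\infty)-1>0$. Equation (4) reads
$$(1-x)f(x)=\int\big(\bar F(x)-\bar F(xe^y)\big)\,\mu(dy).$$
So $f$ is locally absolutely continuous on $(0,1)$, and almost everywhere
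$$(1-x)f'(x)=g(x)-\kappa f(x),\qquad g(x)=\int e^yf(xe^y)\,\mu(dy). \tag{10}$$

Near $1$ we have $g=0$, so $f(x)=C(1-x)^\kappa$ there, with $C>0$ because $x_*=1$. Thus $f$, extended by zero, is continuous on $(0,\infty)$. It follows that $g$ is continuous, that $f$ is $C^1$ on $(0,1)$, and that (10) holds everywhere on $(0,1)$.

If $f'$ has no zero in $(0,1)$, we are done. Otherwise let $x_1$ be its largest zero, so that $f$ decreases strictly on $[x_1,1]$. We show that $f'>0$ on $(0,x_1)$.

First let $x\in[x_1e^{-\delta},x_1)$. Then $g(x)>g(x_1)=\kappa f(x_1)$. Put $h=f(x_1)-f$. By (10),
$$\big((1-x)^{-\kappa}h(x)\big)'=-(1-x)^{-\kappa-1}\big(g(x)-g(x_1)\big)<0.$$
Since $h(x_1)=0$, we get $h(x)>0$. Hence $(1-x)f'(x)=g(x)-g(x_1)+\kappa h(x)>0$.

Now suppose $f'$ has a zero below $x_1$, and let $x_0<x_1e^{-\delta}$ be the largest one. Then $f$ increases strictly on $[x_0,x_1]$. For every $y>0$,
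$$f(x_0e^y)\,f(x_1)\ge f(x_1e^y)\,f(x_0).$$
There are two cases.

- If $x_0e^y>x_1$, then $f(x_0e^y)\ge f(x_1e^y)$ and $f(x_1)>f(x_0)$.
- If $x_0e^y\le x_1$, then $f(x_0e^y)>f(x_0)$ and $f(x_1)>f(x_1e^y)$, so the inequality is strict.

The second case includes $y=\delta$. Integrating against $e^y\mu(dy)$ gives $g(x_0)f(x_1)>g(x_1)f(x_0)$. But by (10) both sides equal $\kappa f(x_0)f(x_1)$, a contradiction. ∎

### Part (b)

Call a function unimodal if it is non-decreasing and then non-increasing. The next lemma is a variant of Yamazato's convolution lemma.

**Lemma 8.** *Let $P,Q\ge0$ be non-zero functions on $\mathbb R$. Suppose $e^{st}P(t)$ and $e^{-st}Q(t)$ are integrable and unimodal for every $s\ge0$. Then $P*Q*N*N$ is unimodal for every Gaussian density $N$.*

*Proof.* Replace $P,Q$ by $P*N$ and $Q*N$. Exponential tilts of $N$ are multiples of Gaussian densities, so the hypothesis is preserved. Now $P,Q$ are positive and real-analytic, tend to $0$ at $\pm\infty$, and have bounded integrable derivatives.

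Let $t$ be a critical point of $M=P*Q$. Put
$$p(v)=-\frac{P'(t-v)}{P(t-v)},\qquad r(v)=\frac{Q'(v)}{Q(v)},\qquad\omega(dv)=P(t-v)Q(v)\,dv.$$
Then $\int p\,d\omega=\int r\,d\omega=0$ and $M''(t)=-\int pr\,d\omega$.

The positive part $r^+$ is non-increasing. Otherwise $r(v_1)<s<r(v_2)$ for some $v_1<v_2$ and $s>0$, which contradicts the unimodality of $e^{-sv}Q(v)$. Likewise $p^+$ is non-increasing.

Both $p$ and $r$ take both signs. So $\{p>0\}=(-\infty,v_p)$ and $\{r>0\}=(-\infty,v_r)$, with $v_p,v_r$ finite. The roles of $p$ and $r$ are symmetric, so assume $v_p\le v_r$, and put $s=r(v_p)\ge0$.

To the left of $v_p$ we have $p>0$ and $r\ge s$. To the right we have $p\le0$ and $r\le s$. So $p(r-s)\ge0$, and by analyticity it is not identically zero. Therefore
$$M''(t)=-\int p\,(r-s)\,d\omega<0.$$
Every critical point of $M$ is thus a strict local maximum, so $M$ is unimodal. ∎

*The factorization.* Let $\phi_+$ and $\phi_-$ be the Laplace exponents of the ascending and descending ladder height processes of $\xi$. We use two known results.

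1. By [PS2, Theorems 2.1 and 2.22], $\phi_-(0)>0$ and $I$ has the law of an independent product $I_{\phi_+}Y$, where
$$\mathbb EY^{-s-1}=\phi_-(s)\,\mathbb EY^{-s}<\infty,\qquad s\ge0.$$
2. By Vigon's identity ([V]; see [PS1] for killed processes), the Lévy measure $\mu_-$ of $\phi_-$ satisfies
$$\mu_-(y,\infty)=\int_{[0,\infty)}\Pi(-\infty,-y-v)\,U_+(dv).$$
Here $\Pi$ is the Lévy measure of $\xi$, and $U_+$ is the potential measure associated with $\phi_+$.

Under our hypothesis the last expression is convex in $y$. So $\mu_-$ has a non-increasing density $k$.

*The biased laws of $Y$.* We now use Patie's argument [P, Theorem 2.1], with an arbitrary shift $s\ge0$. The function $k_s(y)=e^{-sy}k(y)$ is non-increasing, and
$$u\int_0^\infty(1-e^{-uy})k_s(y)\,dy=\int_0^\infty(e^{-uy}-1+uy)\,(-dk_s(y)).$$
So $u\phi_-(u+s)$ is the Laplace exponent of a spectrally negative Lévy process with mean $\phi_-(s)>0$.

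The exponential functional of that process is self-decomposable. Its law is determined by its negative integer moments, which are $\prod_{j=0}^{n-1}\phi_-(s+j)$; see [BY2] and [P, §1]. These are also the negative moments of the law $y^{-s}\mathbb P(Y\in dy)/\mathbb EY^{-s}$. That law is therefore self-decomposable, and so unimodal.

*The product.* By the approximation in part (a), it suffices to show that $I_\phi Y$ is unimodal for every simple $\phi$. If $Y$ is constant, this is part (a). Otherwise $Y$, being self-decomposable, has a density $f_Y$. Put $P(t)=f(e^t)$ and $Q(t)=f_Y(e^t)$.

For $s\ge0$, we have just shown that $e^{-st}Q(t)$ is unimodal, and its integral is $\mathbb EY^{-s-1}<\infty$. By Lemma 4 and part (a), $e^{st}P(t)$ is unimodal. Its integral is $m(s-1)$, which is finite by (3); for $s=0$, use $\rho(0+)<\infty$ and Fatou's lemma.

The density of $I_\phi Y$ at $e^t$ is $(P*Q)(t)$. So Lemma 8 says that $I_\phi Y$, multiplied by an independent lognormal variable, is unimodal. Letting the lognormal factor tend to $1$ shows that $I_\phi Y$ is unimodal.

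*Stable first passage times.* Let $S$ be strictly $\alpha$-stable. Apply Lamperti's representation to $1-S$, killed on leaving $(0,\infty)$. It expresses the first passage time as $\int e^{\alpha\chi_t}dt$, taken over the lifetime of a Lévy process $\chi$.

On $y>0$, the Lévy density of $\chi$ is a non-negative multiple of $e^y(e^y-1)^{-1-\alpha}$ [CC]. This function is decreasing, so $\xi=-\alpha\chi$ satisfies the hypothesis of (b). ∎

### Part (c)

Let $N^+,N^-$ be independent unit-rate Poisson processes. For small $\eta\ge0$, put
$$\xi_t=t+\big(N^+(\eta t)-N^-(\lambda t)\big)\log2,\qquad\lambda=1+\eta\big(1-\log\tfrac{10}9\big).$$
The mean of $\xi_1$ is at least $1-\log2>0$, so the exponential functional $I_\eta$ is finite. It has a density $f_\eta$ [BLM]. Let $F_\eta$ be its distribution function.

The law of $I_\eta$ is stationary for the process that moves with velocity $1-x$, is halved at rate $\eta$, and is doubled at rate $\lambda$. The corresponding balance equation [CPY] is
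$$(1-x)f_\eta(x)=\eta\,[F_\eta(2x)-F_\eta(x)]-\lambda\,[F_\eta(x)-F_\eta(x/2)]. \tag{11}$$
So $f_\eta$ may be taken continuous away from $1$. For $x\notin\{\frac12,1,2\}$, differentiation gives
$$(x-1)f_\eta'(x)=(\eta+\lambda-1)f_\eta(x)-2\eta f_\eta(2x)-\tfrac\lambda2f_\eta(x/2). \tag{12}$$

As $\eta\downarrow0$, $I_\eta\to I_0$ almost surely by dominated convergence. Thus $F_\eta\to F_0$ uniformly, and by (11), $f_\eta\to f_0$ away from $1$.

*The density $f_0$.* Since $I_0\ge1$, equation (12) shows that $f_0$ equals a constant $a$ on $(1,2)$. Decomposing at the first jump time $\sigma$ gives $I_0=1-e^{-\sigma}+2e^{-\sigma}I_0'$, with $I_0'$ a copy of $I_0$ independent of $\sigma$. So $\mathbb P(I_0<2)>0$, and $a>0$. Applying (12) again,
$$f_0(x)=a\big(1-\tfrac12\log(x-1)\big),\qquad 2<x<4.$$

*The first-order term on $(0,1)$.* Put $G_\eta=F_\eta/\eta$. By (11), $0\le G_\eta'(x)\le F_\eta(2x)/(1-x)$. So the $G_\eta$ are relatively compact for locally uniform convergence on $[0,1)$, and every limit $G$ as $\eta\downarrow0$ vanishes on $[0,\frac12]$.

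By (11) the derivatives converge too, and $(1-x)G'(x)=F_0(2x)-G(x)$. On $(\frac12,1)$ this gives $(1-x)G''=2a$, with $G'(\frac12)=0$. Hence
$$f_\eta(x)/\eta\longrightarrow-2a\log(2-2x),\qquad\tfrac12<x<1.$$

*Conclusion.* Insert these limits in (12). For $1<x<2$,
$$\frac{(x-1)f_\eta'(x)}{a\eta}\longrightarrow\log\frac{9(2x-1)(2-x)}{10}.$$
The limit is $\log0.972<0$ at $x=1.1$ and $\log1.0125>0$ at $x=1.25$. So for small $\eta>0$, the density decreases at $1.1$ and increases at $1.25$. It is not unimodal. ∎
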